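# Boolean term orders and the root system $B_n$: a negative solution of the Baues problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maclagan embedded generalized partial term orders into the single-element extensions of the oriented matroid $\mathcal M(B_n)$. She asked whether they form a homotopy sphere, whether term orders are connected by flips, and how few flips a term order can have. We describe the image of the embedding geometrically and prove that, for large $n$, both the image and the whole extension space are disconnected. So is the extension space of the complete graph. The flip graph is disconnected for $n\ge35$, and the minimum number of flippable pairs is exactly one for $n\ge41$.

## 1. Background and results

A *Boolean term order*, or comparative probability order, is a total order on the subsets of $[n]$ in which $\emptyset$ is least and $A\prec B$ implies $A\cup C\prec B\cup C$ whenever $C\cap(A\cup B)=\emptyset$. A *generalized partial term order* allows ties and drops the condition on $\emptyset$. It is *coherent* if it is induced by a weight vector.

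A pair of disjoint sets $A\prec B$ is *flippable* if $A\cup C$ and $B\cup C$ are consecutive for every $C$ disjoint from both. If $A\neq\emptyset$, reversing all these comparisons is a *flip*. The central pair of a term order is always flippable.

The *Baues poset* $\mathcal P_n$ consists of the generalized partial term orders, ordered by refinement, with the trivial one removed. The *extension space* $\mathcal E(\mathcal M)$ is the poset of non-loop, non-coloop single-element extensions of an oriented matroid $\mathcal M$, ordered by weak maps.

### Previous results

- Maclagan's main theorem [M, Theorem 5.3] gives an injection $\mathcal P_n\to\mathcal E(\mathcal M(B_n))$. She described its image by addition conditions, and showed that coherent orders correspond exactly to realizable extensions [M, Corollary 4.9]. She asked whether $\mathcal P_n$ is spherical.
- Sturmfels and Ziegler [SZ] proved that extension spaces of strongly Euclidean oriented matroids are spherical. Liu [L] proved that some realizable uniform oriented matroid of corank 3 has a disconnected extension space. His proof is probabilistic and does not identify the example. Gu and Knauer [GK] recently showed that mutation graphs of uniform oriented matroids can be disconnected. These counterexamples do not address root systems or term orders.
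- Maclagan verified flip connectivity for $n\le6$. The general question is listed as open in [CSS] and [BCH].
- Maclagan constructed orders with $n-1$ flippable pairs for $n\ge6$. Chevyrev, Searles and Slinko [CSS] asked whether the central pair can be the only flippable pair.
- Fine and Gill [FG] showed that there are $2^{\Theta(n^2)}$ coherent orders. Maclagan asked whether their proportion tends to zero.

### New results

**Theorem 1.**

(a) For $n\ge3$, Maclagan's map is an isomorphism from $\mathcal P_n$ onto the subposet of extensions whose contraction by every rank $n-3$ flat of $\mathcal M(B_n)$ is realizable.

(b) For $n\ge2^{30}$, there is a Boolean term order whose connected component in $\mathcal E(\mathcal M(B_n))$ contains no realizable extension. Consequently $\mathcal E(\mathcal M(B_n))$, the Baues poset $\mathcal P_n$, and its subposet of partial Boolean term orders are all disconnected.

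**Theorem 2.** For $N\ge2^{31}$, the graphic oriented matroid of $K_N$, that is, of the root system $A_{N-1}$, has a disconnected extension space.

To my knowledge, these are the first explicit counterexamples to the extension space conjecture, and Theorem 2 gives the first graphic one.

Let $t_n$ be the number of Boolean term orders on $[n]$, with $t_0=1$.

**Theorem 3.**

(a) For $n\ge35$, the flip graph is disconnected. At least $t_{n-35}$ of its components contain no coherent order.

(b) For $n\ge41$, there is a Boolean term order whose only flippable pair is the central pair.

**Theorem 4.** We have $F_n\le\log_2t_n=O(1.72^n)$ for $n\ge3$, where $F_n$ is the $n$th Fibonacci number. Hence the proportion of coherent orders tends to zero, and the flip graph has doubly exponentially many components.

These results answer Maclagan's questions on flip connectivity, sphericity, the proportion of coherent orders, and the minimum number of flippable pairs. We do not determine the full homotopy type, and the thresholds are not optimized. No computer calculation is used.

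## 2. Sign functions

Put $T^n=\{-1,0,1\}^n$. Two vectors are *disjoint* if their supports are disjoint. A *sign function* is a map $\sigma:T^n\to\{-1,0,1\}$ with $\sigma(0)=0$. It is *odd* if $\sigma(-x)=-\sigma(x)$. Write $\sigma\le\sigma'$ if $\sigma'$ agrees with $\sigma$ wherever $\sigma\ne0$.

Encode a generalized partial term order by setting $\sigma(1_B-1_A)=1,0,-1$ when $A\prec B$, $A\sim B$, $A\succ B$, respectively. In a zero-sum triple in $T^n$, each coordinate reads $(0,0,0)$ or a permutation of $(1,-1,0)$. So every such triple has the form
$$1_B-1_A,\qquad 1_C-1_B,\qquad 1_A-1_C. \tag{1}$$
Generalized partial term orders are therefore exactly the odd sign functions satisfying:

> **(T)** If $x+y+z=0$ and $\sigma(x),\sigma(y),\sigma(z)\ge0$, then all three signs are zero.

We call these functions *preorders*, and *orders* if they vanish only at $0$. An order is Boolean if all $\sigma(e_i)=1$. Every order becomes Boolean after negating some coordinates.

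Let $\sigma\circ\sigma'$ equal $\sigma$ where $\sigma\neq0$, and $\sigma'$ elsewhere. If $\sigma$ is a preorder, and $\sigma'$ is odd and satisfies (T) on the zero set of $\sigma$, then $\sigma\circ\sigma'$ is a preorder.

For odd $\sigma$, (T) is equivalent to the following rule for all $x,y$ with $x,y,x+y\in T^n$:

> **(A)** If $\sigma(x)\sigma(y)\ge0$, then $\sigma(x+y)=\operatorname{sgn}(\sigma(x)+\sigma(y))$.

Call a sign function, not necessarily odd, *weakly additive* if (A) holds for all disjoint $x,y$. For such a function, adding a disjoint vector of sign zero does not change the sign.

We use Las Vergnas's theorem [BLSWZ, §7.1]. Single-element extensions correspond to *localizations*, and an odd signing of the cocircuits is a localization if and only if its restriction to every rank 2 contraction is one. In rank 2, localizations are the sign patterns of linear functionals. The weak map order is the order $\le$ above, and the zero localization adds a loop.

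The cocircuits of $\mathcal M(B_n)$ are indexed by $T^n\setminus\{0\}$ [M, §5]. The orthogonal complement of a flat of rank $n-k$ is spanned by $k$ disjoint nonzero vectors of $T^n$, and every such span occurs. The corresponding contraction is $\mathcal M(B_k)$, up to parallel elements and reorientation. Contracting an extension restricts its localization to this span.

**Lemma 5.** The localizations of $\mathcal M(B_n)$ are the odd weakly additive sign functions.

*Proof.* A rank 2 contraction has cocircuits $\pm x,\pm y,\pm x\pm y$, with $x,y$ disjoint. Linear sign patterns satisfy (A). Conversely, assume (A) on disjoint pairs and normalize so that $\sigma(x),\sigma(y)\ge0$. Then (A) determines all the signs, except that $\sigma(x-y)$ is free when $\sigma(x)=\sigma(y)=1$. Each resulting pattern is linear. ∎

**Proof of Theorem 1(a).** By Lemma 5, Maclagan's map is an inclusion of posets.

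Every preorder on $T^3$ is coherent. Indeed, after a signed permutation, $f_1=e_1$, $f_2=e_2-e_1$ and $f_3=e_3-e_2$ have nonnegative signs. Up to sign, the other nonzero vectors are $f_3-f_1$ and
$$e_2,\ \ e_2+e_1,\ \ e_3-e_2+e_1,\ \ e_3-e_1,\ \ e_3,\ \ e_3+e_1,\ \ e_3+e_2-e_1,\ \ e_3+e_2,\ \ e_3+e_2+e_1.$$
Each listed vector is a sum of two vectors taken from the $f_i$ and its predecessors, so (A) determines its sign. The sign of $f_3-f_1$ is also determined unless $f_1,f_3$ are both positive. Suitable nonnegative weights on $f_1,f_2,f_3$ realize every possibility. Thus all the rank 3 contractions of a preorder are realizable.

Conversely, suppose that all these contractions of an extension are realizable. If $x,y,x+y\in T^n$, write $x=u+c$ and $y=v-c$ with $u,v,c$ disjoint. The three vectors then lie in one rank 3 contraction. The localization is linear there by [M, Corollary 4.9], so (A) holds. ∎

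## 3. Disconnected extension spaces

Theorems 1(b) and 2 will follow from one rigidity statement.

**Proposition 6.** For $n\ge2^{30}$, there are an order $\tau$ on $T^n$ and a set $\mathcal C=-\mathcal C\subseteq T^n\setminus\{0\}$ such that:

1. no coherent preorder agrees with $\tau$ on $\mathcal C$;
2. if $\sigma$ is weakly additive and $\sigma(x)\tau(x)\ge0$ for all $x\in\mathcal C$, then either $\sigma=\tau$ on $\mathcal C$ or $\sigma$ is identically zero.

The construction has two parts. A directed graph supplies comparisons that can only become ties together. Such mutual blocking is inspired by the constructions of Santos [S] and Liu [L]. A rapidly growing weight system then spreads these ties to every coordinate.

Throughout this section, $R=2^{28}$.

### 3.1. Rapidly growing weights

The next lemma adapts the idea of Håstad's threshold functions with large weights [H].

**Lemma 7.** For $m\ge2R$, there is a linear map $b:\mathbb Z^m\to\mathbb Z$ such that:

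1. $b$ takes at most $3^{2R}$ values on $T^m$;
2. $b(y^*)\ge2^{13R}$ for some $y^*\in T^m$;
3. a weakly additive sign function on $T^m$ that vanishes whenever $|b(y)|\le1$ is identically zero.

*Proof.* Let $\Omega=\{0,1\}^{28}$. List the subsets $\alpha_0=\emptyset,\alpha_1,\dots,\alpha_{R-1}$ of $[28]$ by nondecreasing size. Define functions on $\Omega$ by
$$\mu_j(\omega)=\prod_{i\in\alpha_j}\omega_i,\qquad \chi_j(\omega)=\prod_{i\in\alpha_j}(1-2\omega_i).$$
The $\mu_j$ form a basis of $\mathbb Z^\Omega$. Define a linear map $c:\mathbb Z^\Omega\to\mathbb Z$ recursively. Put $c(\mu_0)=1$. For $j\ge1$, let $c(\mu_j)$ be one of the two already defined integers
$$c\bigl((1+\chi_{j-1})/2\bigr),\qquad c\bigl((1-\chi_{j-1})/2\bigr).$$
These differ by $|c(\chi_{j-1})|$. Also, $\chi_j$ is $(-2)^{|\alpha_j|}\mu_j$ plus a combination of earlier monomials. So one of the choices gives
$$|c(\chi_j)|\ge2^{|\alpha_j|-1}|c(\chi_{j-1})|,$$
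and we make that choice. Since $\sum_{j\ge1}(|\alpha_j|-1)=13R+1$, we get $|c(\chi_{R-1})|\ge2^{13R}$.

Write $\mathbb Z^m=\mathbb Z^\Omega\times\mathbb Z^\Omega\times\mathbb Z^{m-2R}$ and put $b(f,f',f'')=c(f)+c(f')$. Properties 1 and 2 follow.

Let $\sigma$ be as in property 3. Call $f:\Omega\to\{0,1\}$ *null* if $\sigma$ vanishes on $(\pm f,0,0)$ and $(0,\pm f,0)$. Weak additivity gives two rules for $\{0,1\}$-valued functions.

- If $f,f'$ are disjoint and two of $f,f',f+f'$ are null, so is the third.
- If $f$ is null and $c(f')=c(f)$, then $f'$ is null. For example, $\sigma(f',0,0)=\sigma(f',-f,0)=0$.

We show by induction on $j$ that every $\{0,1\}$-valued function depending only on the coordinates in $\alpha_j$ is null. For $j=0$ this follows from $c(1)=1$.

For $j\ge1$, the second rule shows that $\mu_j$ is null. It is the indicator of one of the subcubes obtained by fixing the coordinates in $\alpha_j$. If two such subcubes differ in one fixed coordinate, the indicator of their union depends on a smaller set of coordinates, so it is null. By the first rule, all these subcubes, and then all their unions, have null indicators.

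Taking $j=R-1$, we see that $\sigma$ vanishes on the signed unit vectors of the first two blocks. It vanishes on those of the third block by hypothesis. Hence $\sigma=0$. ∎

### 3.2. A graph

In $\mathbb Z/121$, let $\Delta=\{1,3,9,27,81\}$, the multiplicative group generated by $3$. Draw an arc $v\to v+d$ for every
$$d\in\Delta\cup2\Delta=\{1,2,3,6,9,18,27,41,54,81\}.$$
There is no directed cycle of length at most three. Indeed, after multiplying by a power of $3$, one step would be $1$ or $2$. But neither $120$ nor $119$ is congruent to a sum of at most two listed numbers.

Form the *grid* $(\mathbb Z/121)^2$ and put a copy of this digraph on every horizontal and every vertical *line*. Every clique of the grid lies on a line and is linearly ordered by the arcs.

Add two nonadjacent vertices $*_1,*_2$, called *stars*. Join $*_i$ to the grid vertices $v=(v_1,v_2)$ with $v_i\in J=\{0,1,2,5,8\}$. The arcs within $J$ form exactly two transitive triangles, $(0,1,2)$ and $(2,5,8)$. Assign heights
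$$h(0)=-0.3,\quad h(1)=0.1,\quad h(2)=0.5,\quad h(5)=0.9,\quad h(8)=1.3.$$
We will use the following observation.

> **(G)** On a clique of neighbours of $*_i$, either $v_i$ is constant, or the clique has at most three vertices and each of its arcs increases $h(v_i)$ by $0.4$ or $0.8$.

Let $V$ be the whole vertex set. Define an injective linear map $\Phi:\mathbb R^V\to\mathbb R^g$ with coordinates $z_v$ for each vertex $v$, and $z_u+z_v$ and $z_u-z_v$ for each nonadjacent pair $\{u,v\}$. Then $g\le|V|^2=14643^2<R$. Put $p_v=\Phi(e_v)$. By construction:

- $\Phi(z)\in T^g$ if and only if $z\in\{-1,0,1\}^V$ and the support of $z$ is a clique;
- if $u,v$ are adjacent, then $p_u,p_v$ are disjoint.

Let $L=\Phi(\{z:\sum_v z_v=0\})$. Put $s=g-|V|$. The subspace $L$ is cut out by the $s$ forms $\ell_0,\dots,\ell_{s-1}$ of type $x_{uv}^{\pm}-(x_u\pm x_v)$, together with $\ell_s=\sum_vx_v$. The first $s$ forms take integer values in $[-3,3]$ on $T^g$. Hence $a=\sum_j4^j\ell_j$ satisfies, for $x\in T^g$,
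$$a(x)=0\iff x\in L,\qquad |a(x)|\le4^g.$$

### 3.3. The order $\tau$

Put $m=n-g\ge2R$, and take $b,y^*$ from Lemma 7. Choose the least positive integer $\kappa$ such that
$$W(x,y):=\kappa a(x)+b(y)\quad\text{satisfies}\quad |W(x,y)|\ge3\quad\text{for all }x\in T^g\setminus L,\ y\in T^m.$$
Each pair of values $a(x)\neq0$, $b(y)$ excludes at most five integers. So $\kappa\le5\cdot3^{g+2R}+1\le4^{3R}$, and
$$|\kappa a(x)|\le2^{8R}<b(y^*)\qquad(x\in T^g). \tag{2}$$

Define $\tau$ on $T^g\times T^m$ in three cases.

**I.** If $x\notin L$, put $\tau(x,y)=\operatorname{sgn}W(x,y)$.

**II.** If $x=\Phi(z)\in L$ and $z_{*_i}\ne0$, put
$$\tau(x,y)=\operatorname{sgn}\bigl(b(y)+h_i(z)\bigr),\qquad h_i(z)=\sum_{v\text{ adjacent to }*_i}z_v\,h(v_i).$$

**III.** If $x=\Phi(z)\in L$ and $z$ vanishes on both stars, put
$$\tau(x,y)=\operatorname{sgn}b(y)\circ\rho(z)\circ\operatorname{lex}(y).$$
Here $\rho(z)$ is the entry of $z$ at the last vertex of its support in the arc order, and $\operatorname{lex}(y)$ is the first nonzero entry of $y$. Both are zero at the zero vector.

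In case II, the grid entries of $z$ sum to $\pm1$. So $10h_i(z)$ is an odd integer, and (G) gives $|h_i(z)|<2$. It follows that $\tau$ is odd and vanishes only at zero.

**Lemma 8.** The function $\tau$ is an order.

*Proof.* Suppose that three positive vectors $(x^k,y^k)$, $k=1,2,3$, sum to zero. Positive vectors have $W\ge3$ in case I, and $W=b(y)\ge-1$ in cases II and III. Since $W$ is linear, case I does not occur.

So $x^k=\Phi(z^k)$ with $z^1+z^2+z^3=0$. Each vertex in the union of the supports lies in exactly two of the three supports. Any two such vertices therefore share a support, and the union is a clique.

If this clique has no star, all three signs come from one lexicographic order. It compares $b$, then the entries of $z$ from the last vertex of the clique to the first, and then the entries of $y$. Three lexicographically positive vectors cannot sum to zero.

Otherwise the clique contains exactly one star $*_i$, say in the supports of $z^1$ and $z^2$. By linearity,
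$$b(y^3)+h_i(z^3)<0.$$
The entries of $z^3$ sum to zero. By (G), either $h_i(z^3)=0$, or $z^3=\pm(e_v-e_u)$ for an arc $u\to v$, with $|h_i(z^3)|<1$ and $\operatorname{sgn}h_i(z^3)=\rho(z^3)$. Since $b$ is integral, either $b(y^3)<0$, or $b(y^3)=0$ and $\rho(z^3)=-1$. Thus the third vector is negative, a contradiction. ∎

### 3.4. Proof of Proposition 6

Identify $x\in T^g$ with $(x,0)$. When working on one line, label its vertices by $\mathbb Z/121$.

Each coordinate $j\in[g]$ of $\Phi$ involves at most two vertices. Choose a line $\Lambda_j$ avoiding them, and a vertex $u_j\in\Lambda_j$. Then the unit vector $e_j\in T^g$ is disjoint from $p_v$ for every $v\in\Lambda_j$.

Let $\mathcal C$ consist of the following vectors and their negatives.

- **(C1)** $p_{v+d}-p_v$, for every line, every $v$ on it and every $d\in\Delta$. These are $\tau$-positive.
- **(C2)** $(p_v-p_{*_i},y)$, for $i\in\{1,2\}$, $v_i\in\{0,8\}$ and $b(y)\in\{0,-1\}$. These are $\tau$-negative if $v_i=0$, and $\tau$-positive if $v_i=8$.
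- **(C3)** $(p_{u_j},\pm y^*)$ and $(p_{u_j}+e_j,\pm y^*)$, for $j\in[g]$. By (2), their $\tau$-sign is the displayed sign $\pm$.

The vectors (C1) with $d=1$ on one line sum to zero. This proves assertion 1.

Now let $\sigma$ be weakly additive with $\sigma\tau\ge0$ on $\mathcal C$. The function $\sigma^-(x)=-\sigma(-x)$ satisfies the same hypotheses.

**Step 1: on each line, $\sigma$ vanishes on all or on none of the vectors $\pm$(C1).**

For $\varepsilon=\pm1$, let $Z(v,d,\varepsilon)$ be the statement $\sigma(\varepsilon(p_{v+d}-p_v))=0$. The vertices $v,v+d,v+2d,v+3d$ form a clique, so each side of
$$(p_{v+3d}-p_{v+2d})+(p_{v+d}-p_v)=(p_{v+3d}-p_v)+(p_{v+d}-p_{v+2d})$$
is a disjoint sum. Multiply by $\varepsilon$ and assume $Z(v,3d,\varepsilon)$. The terms on the left have signs in $\{0,\varepsilon\}$, and those on the right have signs in $\{0,-\varepsilon\}$. By (A), all four signs are zero. Thus $Z(v+jd,d,(-1)^j\varepsilon)$ holds for $j=0,1,2$. Iterating gives
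$$Z(v,3^kd,\varepsilon)\ \Longrightarrow\ Z(v+jd,d,(-1)^j\varepsilon)\qquad(0\le j<3^k).$$
Given $d,d'\in\Delta$, there are arbitrarily large $k$ with $3^kd=d'$ in $\mathbb Z/121$. For large $k$, the integer $j$ takes every residue modulo $121$ with both parities. This proves Step 1.

Call a line *tied* if $\sigma$ vanishes on these vectors, and *strict* otherwise. The functions $\sigma$ and $\sigma^-$ have the same tied lines.

**Step 2: moving along a line.**

Let $d\in\Delta$, and let $r\in T^n$ be disjoint from $p_v,p_{v+d},p_{v+2d}$. Each side of
$$(p_v+r)+(p_{v+2d}-p_{v+d})=(p_{v+2d}+r)+(p_v-p_{v+d})$$
is a disjoint sum. On a tied line this gives
$$\sigma(p_v+r)=\sigma(p_{v+2d}+r). \tag{3}$$

On a strict line it shows that $\sigma(p_v+r)\ge0$ implies $\sigma(p_{v+2d}+r)=1$. If $r$ is disjoint from every $p_v$ on a strict line, we can apply this $121$ times and return to $v$. Doing the same for $\sigma^-$ gives
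$$\sigma(\pm(p_v+r))\ne0\quad\text{for every }v\text{ on that line}. \tag{4}$$

**Step 3: if all lines are strict, then $\sigma=\tau$ on $\mathcal C$.**

It suffices to show that $\sigma$ has no zero on $\mathcal C$. For (C1) this is the assumption. For (C2), apply (4) to the line through $v$ on which $v_i$ is constant, with $r=(-p_{*_i},y)$. Every vertex of this line is adjacent to $*_i$, so the disjointness condition holds. For (C3), apply (4) to $\Lambda_j$, with $r=(0,\pm y^*)$ or $(e_j,\pm y^*)$.

**Step 4: if some line is tied, then $\sigma=0$.**

Let $v_i$ be the coordinate that varies along a tied line. The vertices of this line labelled by $J$ are adjacent to $*_i$. Applying (3) to the triangles $(0,1,2)$ and $(2,5,8)$ gives
$$\sigma(p_0-p_{*_i},y)=\sigma(p_8-p_{*_i},y).$$
If $b(y)\in\{0,-1\}$, then by (C2) the left side is at most zero and the right side is at least zero. So both vanish. This includes $y=0$, and weak additivity then gives $\sigma(0,y)=0$ whenever $b(y)\in\{0,-1\}$. The same argument for $\sigma^-$ covers $b(y)=1$.

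By Lemma 7, $\sigma(0,y)=0$ for all $y$. Hence $\sigma(x,y)=\sigma(x,0)$ for all $x,y$. By (C3), each of $\sigma(p_{u_j})$ and $\sigma(p_{u_j}+e_j)$ is now both nonnegative and nonpositive. Both vanish, so $\sigma(e_j)=0$ for every $j\in[g]$. Using $\sigma^-$ gives $\sigma(-e_j)=0$. Thus $\sigma$ vanishes on all signed unit vectors, and $\sigma=0$. ∎

### 3.5. Proofs of Theorems 1(b) and 2

Let $\mathcal W$ be the poset of nonzero weakly additive sign functions on $T^n$, and let
$$\mathcal U=\{\sigma\in\mathcal W:\sigma=\tau\text{ on }\mathcal C\}.$$
This set is closed upwards by definition, and downwards by Proposition 6. So it is a union of connected components. It contains $\tau$, but neither $-\tau$ nor any coherent preorder.

By Lemma 5, $\mathcal E(\mathcal M(B_n))$ is a subposet of $\mathcal W$. Its realizable elements are the coherent preorders. Negating coordinates makes $\tau$ Boolean. Each poset in Theorem 1(b) contains both $\tau$ and a coherent order, so Theorem 1(b) follows. ∎

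For Theorem 2, the signed cocircuits of $K_N$ are indexed by the nonempty proper vertex sets, and negation is complementation. Rank 2 contractions correspond to partitions into three nonempty blocks. So a localization is a signing $\lambda$ with $\lambda(A^c)=-\lambda(A)$ such that, on the blocks of each such partition, $\lambda$ either vanishes or takes both signs. Give the empty and full sets sign zero. Then $\lambda$ satisfies (A) for disjoint unions.

Put $n=\lfloor N/2\rfloor$. Label the vertices by $\pm e_1,\dots,\pm e_n$, and one vertex by $0$ if $N$ is odd. Define
$$\sigma_\lambda(x)=\lambda(\{x_ie_i:x_i\ne0\}).$$
This function is weakly additive. If it is zero, then $\lambda$ vanishes on all singletons with nonzero label, and hence on all sets, by unions and complements. So $\lambda\mapsto\sigma_\lambda$ is an order-preserving map $\mathcal E(\mathcal M(K_N))\to\mathcal W$.

Let $\lambda_0(A)$ be the value of $\tau$ on the sum of the labels in $A$. By (T), $\lambda_0$ is a localization. Since $\sigma_{\lambda_0}=\tau\in\mathcal U$ and $\sigma_{-\lambda_0}=-\tau\notin\mathcal U$, the extensions $\lambda_0$ and $-\lambda_0$ lie in different components. ∎

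## 4. Flips

A positive vector of an order is *reducible* if it is the sum of two positive vectors. In that case, by (1), some pair of sets with this difference has a third set strictly between them. So a reducible vector does not represent a flippable pair.

A flip changes the sign of exactly one pair $\pm x$ [M, Remark 3.8]. Induction along a sequence of flips gives the following.

**Lemma 9.** Let $X$ be a set of positive vectors with $X\subseteq X+X$. Then all of $X$ remains positive under every sequence of flips. ∎

### 4.1. A configuration on 35 coordinates

**Lemma 10.** There are a set $S\subseteq T^{35}$, a preorder $\pi$ with zero set $E=S\cup(-S)\cup\{0\}$, and a Boolean order $\gamma\ge\pi$ that is positive on $S$, such that:

1. $S\subseteq S+S$;
2. for each $y\in E$ there is $s\in S$ with $y-s\in E$.

*Proof.* On $\mathbb Z/15$, draw arcs $v\to v+d$ for $d\in\{1,2,4,8\}$. No sum of one, two or three such steps is divisible by $15$. Call the residue classes modulo $3$ *rows* and those modulo $5$ *columns*. The elements $\pm1,\pm2,\pm4,\pm8$ are the units modulo $15$. So two vertices are adjacent exactly when they lie in different rows and different columns.

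On $H=\{z\in\mathbb R^{15}:\sum z_v=0\}$, define an injective linear map $\Psi:H\to\mathbb R^{35}$ with coordinates:

- $z_v$, for the five vertices of one fixed row;
- $z_v-z_{v+5}$, for all $v$;
- $r_v-2z_v$, for all $v$, where $r_v$ is the sum of $z$ over the row of $v$.

Let $S=\{\Psi(e_v-e_u):u\to v\}$. Each coordinate of $\Psi$ has coefficients $\pm1$ and is supported in one row or one column. Hence $S\subseteq T^{35}$.

Conversely, suppose $z\in H$ and $\Psi(z)\in T^{35}$. The first two families force $z$ to be integral. On a row with sum $r$,
$$r^2+4\sum z_v^2=\sum(r-2z_v)^2\le5.$$
So each row has at most one nonzero entry, equal to $\pm1$. Thus $z=0$, or $z=e_v-e_u$ with $u,v$ in different rows. The second family forces different columns. Therefore $\Psi(H)\cap T^{35}=E$.

Let $\pi$ be the sign of a generic linear functional vanishing on $\Psi(H)$. Break its ties by declaring $S$ positive. There are no directed cycles of length at most three, so this gives an order $\gamma$. Negate coordinates to make it Boolean.

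The set $\{1,2,4,8\}$ is invariant under doubling modulo $15$. So every arc is the sum of two consecutive arcs, and every arc is the first half of another arc. The first fact gives property 1. The second gives property 2 for $y\in-S$. For $y\in S$ take $s=y$, and for $y=0$ take any $s$. ∎

**Proof of Theorem 3(a).** For a Boolean order $Q$ on $T^{n-35}$, define the Boolean order
$$\tau_Q(y,q)=\pi(y)\circ Q(q)\circ\gamma(y).$$
The set
$$X_Q=(S\times\{0\})\cup\{(y,q):y\in E,\ Q(q)=1\}$$
is positive, and $X_Q\subseteq X_Q+X_Q$ by Lemma 10. By Lemma 9, it is positive throughout the flip component of $\tau_Q$.

Every order in this component therefore restricts to $Q$ on the last $n-35$ coordinates. So different $Q$ give different components. No order in the component is coherent, since an element of $X_Q$ of least weight could not be a sum of two elements of $X_Q$. ∎

### 4.2. A configuration on six coordinates

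For $x\in T^6$, put
$$\xi=x_1+2x_2+x_5,\qquad \eta=x_3+2x_4+x_5,\qquad w(x)=4\eta-3\xi-5x_6.$$
Thus $w=(-3,-6,4,8,1,-5)$. Define
$$\beta(x)=\operatorname{sgn}w(x)\circ\operatorname{sgn}(\xi+\eta+9x_6)\circ(-x_1x_3x_5).$$
If the first two signs vanish, then $x_6=\xi=\eta=0$. For $x\neq0$ this forces $x_1x_3x_5\ne0$. Three such vectors cannot sum to zero, since their fifth coordinates are odd. Hence $\beta$ is an order. The tie-breaking rule is the five-element configuration of Kraft, Pratt and Seidenberg [KPS], which also underlies the noncoherent example in [M, §2].

**Lemma 11.** Let $x\in T^6$ satisfy $w(x)\ge0$ and $x\ne-\mathbf1$. There is a $\beta$-positive $t$ with $x-t\in T^6$ and $\operatorname{sgn}w(x-t)=\operatorname{sgn}w(x)$.

*Proof.* We first find the $\beta$-least subset $D_k$ of each weight $k$.

The subsets of $[4]$ realize each $(\xi,\eta)\in\{0,\dots,3\}^2$ once. Adding the element $5$ realizes each pair in $\{1,\dots,4\}^2$ once. When both realize the same pair, the set containing $5$ is smaller exactly when $\xi\equiv\eta\pmod2$. Different pairs have equal weight only for $(0,0),(4,3)$ and for $(0,1),(4,4)$, and in each case the first is smaller. The element $6$ is used only when the weight is otherwise unattainable.

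Writing sets as strings of digits, we obtain the following complete table.

| $k$ | $D_k$ | $D_{-k}$ |
|---|---|---|
| 0 | $\emptyset$ | $\emptyset$ |
| 1 | 5 | 124 |
| 2 | 135 | 23 |
| 3 | 245 | 1 |
| 4 | 3 | 1235 |
| 5 | 14 | 25 |
| 6 | 234 | 2 |
| 7 | 2345 | 236 |
| 8 | 4 | 125 |
| 9 | 45 | 12 |
| 10 | 1345 | 256 |
| 11 | none | 26 |
| 12 | 34 | none |
| 13 | 345 | 1256 |
| 14 | none | 126 |

Put $A=\{i:x_i=1\}$ and $B=\{i:x_i\ge0\}$.

*Suppose $w(x)\in\{0,1\}$.* It suffices to find a set $D$ with $A\subseteq D\subseteq B$ that is not least in its weight $k$. Indeed, $t=1_D-1_{D_k}$ is then positive of weight zero, and $x-t\in T^6$ because $x-1_D\in\{0,-1\}^6$.

We may therefore assume that both $A$ and $B$ occur in the table. Since $w(\mathbf1)=-1$, we have $w(A)+w(B)=w(x)-1$. The nested pairs $(A,B)$ in the table are:

- with weight sum $-1$: $(\emptyset,124)$ and $(1,135)$;
- with weight sum $0$: $(\emptyset,\emptyset)$, $(3,1235)$ and $(2,234)$.

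The pair $(\emptyset,\emptyset)$ gives the excluded vector $x=-\mathbf1$. Each of the other four intervals contains the set $\{1,3\}$ or $\{2,4\}$, and neither set occurs in the table.

*Suppose $w(x)\ge2$.* We have $x=1_A-1_{B^c}$. If some set $D$ satisfies $w(B^c)<w(D)<w(A)$, take $t=1_A-1_D$. Otherwise the table shows that $(w(B^c),w(A))$ is $(10,12)$ or $(-13,-11)$. Every set of weight at least $10$ contains $4$, and every set of weight at most $-11$ contains $2$. Both cases contradict $A\cap B^c=\emptyset$. ∎

**Proof of Theorem 3(b).** Let $Q$ be any Boolean order on $T^{n-41}$. On $T^6\times T^{35}\times T^{n-41}$, consider the order
$$\theta(x,y,q)=\operatorname{sgn}w(x)\circ\pi(y)\circ Q(q)\circ\beta(x)\circ\gamma(y).$$
Let $(x,y,q)$ be a positive vector other than $(-1,\dots,-1)$. In each case below we subtract a positive vector and are left with a positive vector of $T^n$.

1. If $w(x)>0$ and $x\ne-\mathbf1$, subtract $(t,0,0)$, with $t$ from Lemma 11.
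2. If $x=-\mathbf1$, then $w(x)=1$ and some entry of $(y,q)$ is not $-1$. Subtract the corresponding unit vector.
3. If $w(x)=0$ and $\pi(y)\circ Q(q)=1$, subtract $(t,0,0)$, with $t$ from Lemma 11.
4. If $w(x)=0$, $y\in E$, $q=0$ and $\beta(x)=1$, subtract $(0,s,0)$, with $s$ from Lemma 10(2).
5. In the remaining case, $x=0$, $q=0$ and $y\in S$. Use Lemma 10(1).

So at most one positive vector is irreducible. This remains true after negating coordinates to make $\theta$ Boolean. The central pair is always flippable [M, Remark 3.11], so it is the only flippable pair. ∎

## 5. Counting

We prove Theorem 4. The lower bound adapts the weights that [CSS] used to produce Fibonacci many flips. The upper bound adapts their packing argument.

**Lower bound.** Let $r_m(k)$ count the $x\in T^m$ with $\sum_i2^{i-1}x_i=k$. Then $r_1(0)=r_1(1)=1$, and
$$r_{m+1}(2k)=r_m(k),\qquad r_{m+1}(2k+1)=r_m(k)+r_m(k+1).$$
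By induction, $r_m$ takes the values $F_m$ and $F_{m+1}$, in some order, at two consecutive nonnegative integers. Also $r_m(0)=1$. So for $n\ge3$ there is $k\ge1$ with $r_{n-1}(k)=F_n$.

The weights $(1,2,\dots,2^{n-2},k)$ have exactly $F_n$ pairs $\pm x$ of nonzero ties. Every such $x$ has last coordinate $\pm1$, so no three sum to zero. The ties can therefore be broken independently, giving $t_n\ge2^{F_n}$.

**Upper bound.** Fix an order on $T^n$. Write $x\to x'$ if $x'-x$ is a positive vector of $T^n$, and take the reflexive transitive closure. An extension of the order to $T^{n+1}$ is determined by the set of $x$ for which $(x,-1)$ is positive. This set is closed upwards, so it is generated by an antichain.

Distinct members of an antichain have distinct supports, since two vectors with the same support are comparable through their midpoint. Their difference also lies outside $T^n$. Hence the families
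$$I(x)=\{D\subseteq[n]:x-1_D\in\{0,-1\}^n\}$$
are pairwise disjoint. If $x$ has $j$ zeros, then $|I(x)|=2^j$.

Thus at most $2^{0.77n}$ members have at least $0.23n$ zeros. By distinctness of supports and the binary entropy bound, at most $\sum_{j\le0.23n}\binom nj\le1.715^n$ members have fewer. It follows that
$$\log_2(t_{n+1}/t_n)=O(n\,1.715^n),$$
and so $\log_2t_n=O(1.72^n)$.

Finally, coherent orders are regions of an arrangement of fewer than $3^n$ hyperplanes in $\mathbb R^n$, so there are at most $3^{n^2}$ of them. Their proportion is at most $3^{n^2}2^{-F_n}$, which tends to zero. By Theorem 3(a), the flip graph has more than $2^{F_{n-35}}$ components for $n\ge38$. ∎
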